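\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\def\D{\mathscr D}\def\A{\mathscr A}\def\hA{\widehat{\mathscr A}}\def\K{\mathscr K}
\def\P{\mathcal P}\def\E{\mathcal E}\def\one{\mathfrak I}
\def\B{{\tt B}}\def\M{{\tt M}}\def\St{{\tt S}}\def\Tw{{\tt Tw}}
\def\CH{\mathit{CH}}\def\id{\mathrm{id}}\def\out{\mathrm{out}}\def\cut{\mathrm{cut}}
\def\holim{\operatorname{holim}}\def\Tot{\operatorname{Tot}}

\title{Derived algebras and the $(n+1)$-oidal Deligne conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In {\bf Part~1} we show that a homotopy coherent algebra in a higher monoidal model category is a strict algebra over a contractible higher operad.

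In {\bf Part~2} we deduce the $(n+1)$-oidal Deligne conjecture of Batanin and Markl, for every $n\ge1$ and over every monoidal model category with cofibrant unit. For $n=1$ this removes the reductivity hypothesis from their theorem on homotopy centers. A counterexample shows that the hypothesis cannot be removed for underived totalizations.
\end{abstract}

\maketitle

\section*{Introduction}

Batanin and Markl \cite{BM15} proved that the totalization $\CH_\delta(\A)$ of a multiplicative $1$-operad in a duoidal $V$-category is an algebra over a contractible $2$-operad, provided that the lattice path operad is strongly $\delta$-reductive in the sense of \cite{BB}. This hypothesis fails for simplicial sets with their standard simplices. They predicted that homotopy centers carry such an action nevertheless. In the introduction to \cite{BM12} they also stated the \emph{$(n+1)$-oidal Deligne conjecture}: a contractible $(n+1)$-operad acts on the homotopy center of an $n$-oid and lifts the $(n+1)$-oid structure of its center.

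Our {\bf main goal} is to prove both statements. The notions in the conjecture are only indicated in \cite{BM12} for $n>1$, so we spell them out. The results are as follows.
\begin{itemize}
\item[(i)] For every $n$ and every monoidal model category $V$ with cofibrant unit, a contractible $(n+1)$-operad acts on the homotopy center of a multiplicative $n$-operad in an $(n+1)$-oidal model $V$-category (Theorem~\ref{main}).
\item[(ii)] For spaces, chain complexes and categories, a single contractible operad acts naturally, and the $(n+1)$-oidal category needs no model structure (Theorem~\ref{natural}).
\item[(iii)] For simplicial sets, $\CH_\delta(\A)$ need not even be an $H$-space when $\A$ is not fibrant (Proposition~\ref{counter}).
\end{itemize}

For $E_n$-algebras in a \emph{symmetric} monoidal category the higher Deligne conjecture is known \cite{HKV,Lu}; see also \cite{DL}. The closest work to ours is Shoikhet's \cite{Sh}. He generalizes Tamarkin's $2$-operad \cite{Ta} to a $\Theta_n$-colored $(n+1)$-operad and proves that its topological and dg condensations are contractible. Its action on multiplicative $n$-operads in symmetric monoidal categories is announced there for a sequel. We allow $n+1$ different products and units with noninvertible interchanges, and an arbitrary base. We do not use his operad.

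Our {\bf secondary goal} is the rectification theorem which makes this possible. It lets us work with a small family of operations that is not closed under substitution. Its input is a variant of Balzin's derived sections \cite{Bal}. Its proof combines Day convolution with transfer along endomorphism operads of maps, as in \cite{BeM}.

\section*{Plan of the paper}

{\bf Part~1} fixes the language and proves the rectification theorem. In {\bf Part~2}, Section~\ref{operads} attaches a $\Theta_n$-diagram to a multiplicative $n$-operad. Section~\ref{strings} organizes operations on this diagram into categories of \emph{strings} and computes their homotopy types. The last section contains the main results.

\section*{Conventions}

Throughout, $V$ is a complete and cocomplete closed symmetric monoidal model category with cofibrant unit $I$. The slice $V/I$ is another such category, and its unit is terminal. A category is \emph{contractible} if its nerve is. A functor $p:\St\to{\tt C}$ is \emph{aspherical} if every $p/c$ is contractible. We use the following standard facts \cite{Hi,Qu}.
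\begin{itemize}
\item[(H1)] Aspherical functors compose, induce weak equivalences of nerves, and preserve limits and homotopy limits under restriction. A Grothendieck fibration with contractible fibers induces a weak equivalence of nerves.
\item[(H2)] Given a natural transformation $p\to p'$, the composite $\holim X\to\holim Xp\to\holim Xp'$ is restriction along $p'$ in the homotopy category.
\item[(H3)] Let $W$ be a diagram in $V$ with a weak equivalence $W\to I$. The weighted limit $\Tot_W X$ in a model $V$-category computes $\holim X$ if $W$ is projectively cofibrant and $X$ objectwise fibrant, or if $W$ is Reedy cofibrant and $X$ Reedy fibrant.
\item[(H4)] Reedy cofibrations and Reedy trivial fibrations are such objectwise. The pullback of a weak equivalence between fibrant objects along a fibration is a weak equivalence.
\end{itemize}

\part{Rectification of derived algebras}

\section{Trees and $k$-oidal categories}

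We recall the operadic category $\Omega_k$ of $k$-trees \cite{BM15}. The only $0$-tree is $U$, and it has one leaf. A $(k+1)$-tree is a possibly empty list $T=(T^1,\dots,T^m)$ of $k$-trees, its \emph{branches}. Its set of leaves is $|T|=\coprod|T^j|$. A map $T\to S$ consists of an order-preserving map $f$ on branches and maps $T^j\to S^{f(j)}$. It is \emph{injective} if $f$ and all these maps are. The terminal tree is $U=(U)$, and leaves are maps from $U$. The \emph{fiber} $T_s$ of $T\to S$ over $s\in|S|$ is the pullback along $s:U\to S$.

A \emph{multicotensor} on a $V$-category $\D$ consists of $V$-functors $\Box_T:\D^{\otimes|T|}\to\D$ with $\Box_U=\id$, and coassociative $V$-natural maps
\[
\kappa_\sigma:\Box_T\longrightarrow\Box_S(\Box_{T_s})_{s\in|S|},\qquad \sigma:T\to S,
\]
which are identities when $\sigma=\id$ or $S=U$. Put $Y^T=\Box_T(Y,\dots,Y)$. The objects $\D(Y^T,Y)$ form the endomorphism \emph{$k$-operad} of $Y$, where $k$-operad means $\Omega_k$-operad in $V$. Algebras over the unit operad $\one$, with $\one(T)=I$, are called \emph{$k$-oids}. An operad is \emph{contractible} if it has a weak equivalence to $\one$.

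\begin{definition}
A $0$-oidal $V$-category is a $V$-category. A \emph{$(k+1)$-oidal} $V$-category is a $k$-oidal one with a further monoidal structure $(\Box_0,e)$, for which all $\Box_\theta$, $\theta\in\Omega_k$, are lax monoidal and all $\kappa_\sigma$ are monoidal transformations. Its multicotensor is\footnote{In \cite{BM15} the $\Box_0$-factors are listed in the opposite order. This is immaterial.}
\[
\Box_T=\Box_{T^1}\,\Box_0\cdots\Box_0\,\Box_{T^m}.
\]
The map $\kappa_\sigma$ applies the comultiplications of the maps $T^j\to S^{f(j)}$ and then the lax monoidal structures of the functors $\Box_{S^l}$.
\end{definition}

This is the unbiased form of the higher monoidal categories of \cite{AM}; $2$-oidal means duoidal. We suppress associativity and unit constraints. Let $v$ be the unit of the innermost product. Then $v=\Box_L$ for the terminal leafless tree $L$, and $v^T=\Box_{T^\circ}$, where $T^\circ$ is $T$ with its leaves removed. By coassociativity, the maps $T^\circ\to L$ make $v$ a $k$-oid.

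A \emph{$k$-oidal model $V$-category} is a model $V$-category which is $k$-oidal and in which each $\Box_T$ preserves cofibrant objects, and cofibrations and weak equivalences between them. This holds if each of the $k$ products is a monoidal model structure with cofibrant unit.

\section{Derived algebras and their rectification}

Let $\B$ be the direct category of chains $\xi=(T_0\to\dots\to T_r)$, $r\ge0$, of $k$-trees. Its morphisms are inclusions of subchains, called \emph{faces}. Put $t(\xi)=T_r$, and call a face \emph{neutral} if the functor $t$ sends it to an identity. Let $\B/S$ be the category of chains with a map $t(\xi)\to S$. Fibers over $s\in|S|$ give a functor $\B/S\to\B$, $\xi\mapsto\xi_s$.

\begin{definition}
A \emph{chain system} in $\D$ is a functor $F:\B\to\D$ such that $F(\xi)=\Box_{t(\xi)}(F(\xi_i))_{i\in|t(\xi)|}$, and such that $\kappa:F(\xi)\to\Box_S(F(\xi_s))_s$ is natural on each $\B/S$. It is a \emph{derived algebra} if it sends all faces between chains ending at $U$ to weak equivalences.
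\end{definition}

A $k$-oid $Z$ gives the chain system $Z^{t(\xi)}$. A derived algebra with cofibrant values sends all neutral faces to weak equivalences.

Chain systems can be built by induction on length. Let $\B_+$ be $\B$ with the empty chain adjoined. Write $\xi U$ for $\xi$ with $U$ appended, and put $F[\xi]=F(\xi U)$. For $i\in|t(\xi)|$ we have $\xi_i=\xi_i^-U$, with $\xi_i^-$ shorter than $\xi$, and
\[
F(\xi)=\Box_{t(\xi)}(F[\xi_i^-])_i.
\]
A chain system is then the same as a functor $F[-]$ on $\B_+$ with natural maps $m_\xi:F(\xi)\to F[\xi]$, $\xi\in\B$. Here a face $\xi'\subset\xi$ containing the last tree acts on $F(-)$ through $F[-]$, and any other face acts by
\begin{equation}\label{face}
F(\xi')\xrightarrow{\ \kappa\ }\Box_{t(\xi)}(F(\xi'_i))_i\xrightarrow{\ m\ }\Box_{t(\xi)}(F[\xi'_i])_i\longrightarrow F(\xi).
\end{equation}
Indeed, coassociativity makes $\kappa$ natural for these maps. This reduces the functoriality of $F$ to chains ending at $U$, where it is the naturality of $m$.

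\begin{theorem}\label{rect}
Let $F$ be a derived algebra in a $k$-oidal model $V$-category, and $Y\to F(U)$ a weak equivalence with $Y$ fibrant and cofibrant.
\begin{itemize}
\item[(i)] A contractible $k$-operad $\P$ acts on $Y$. In the homotopy category, every point of $\P(S)$ acts as
\[
Y^S\to F(S)\to F(S\to U)\xleftarrow{\sim}F(U)\xleftarrow{\sim}Y.
\]
\item[(ii)] Let $Z$ be a cofibrant $k$-oid with a map of chain systems $Z^{t(-)}\to F$ such that $Z\to F(U)$ factors through a cofibration $Z\to Y$. Then the action can be chosen so that $Z\to Y$ is a map of $\P$-algebras, with $\P$ acting on $Z$ through $\one$.
\end{itemize}
\end{theorem}

The proof takes place in the category $\M$ of $V$-valued presheaves on $\B$. In its Reedy model structure, cofibrations and weak equivalences are objectwise. It has the multicotensor
\[
\Box_S(M_s)_s(\xi)=\coprod_{t(\xi)\to S}\ \bigotimes_{s\in|S|}M_s(\xi_s).
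\]
For $\rho:S\to R$, the map $\kappa_\rho$ sends the summand $\sigma$ to the summand given by $\rho\sigma$ and the maps induced by $\sigma$ on fibers. Each $\Box_S$ preserves cofibrant objects and trivial cofibrations between them. We also write $I$ for the constant presheaf.

\begin{lemma}\label{yoneda}
Let $G\in\M$ be fibrant and send neutral faces to weak equivalences. Then evaluation at the summand $\id_S$ is a trivial fibration $\mathrm{ev}:\M(I^S,G)\to G(S)$.
\end{lemma}

\begin{proof}
It is a fibration, being induced by an objectwise inclusion of summands. Its source is the limit of $G$ over $\B/S$. This is a homotopy limit, since $G$ remains Reedy fibrant there.

Appending $S$ to a chain is an endofunctor $p$ of $\B/S$. It receives natural transformations from the identity and from the constant functor at $(S)$, and the latter consists of neutral faces. So $\B/S$ is contractible and $Gp$ is weakly equivalent to the constant diagram $G(S)$. The first transformation induces
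\[
a:G(S)\simeq\holim Gp\longrightarrow\holim G,
\]
and $a\circ\mathrm{ev}=\id$ by (H2). The composite $\mathrm{ev}\circ a$ is the zigzag $G(S)\leftarrow G(S\xrightarrow{\id}S)\to G(S)$, in which both faces are neutral. Hence $\mathrm{ev}$ is invertible in the homotopy category.
\end{proof}

\begin{proposition}\label{abstract}
Suppose that $I$ is terminal. Let $\E$ be a $k$-operad with fibrant components. Let $H$ be an $\E$-algebra in $\M$ which has fibrant values and sends neutral faces to weak equivalences. Let $h:I\to H(U)$ be such that
\[
\E(S)\to H(S),\qquad p\mapsto p(h,\dots,h),
\]
is a weak equivalence for each $S$. Then there is an operad map $\P\to\E$ with $\P\to\one$ a trivial fibration. For each point $p$ of $\P(S)$, the point $p(h,\dots,h)$ is homotopic to the image of $h$ under $H(U)\xleftarrow{\sim}H(S\to U)\to H(S)$.
\end{proposition}

\begin{proof}
Given a map between two objects of $\M$ and an operad acting on one of them, the pairs of operations compatible with that map form an operad acting on both. We use this three times.

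Choose a trivial fibration $H_c\to H$ with $H_c$ cofibrant, and a trivial cofibration $H_c\to H'$ with $H'$ fibrant. Put
\begin{align*}
\E_1(S)&=\E(S)\times_{\M(H_c^S,H)}\M(H_c^S,H_c),\\
\E_2(S)&=\E_1(S)\times_{\M(H_c^S,H')}\M(H'^S,H').
\end{align*}
The operad maps $\E_2\to\E_1\to\E$ are base changes of trivial fibrations. Lift $h$ to $H_c(U)$, and let $h'$ be its image in $H'(U)$. Since $H\leftarrow H_c\to H'$ are weak equivalences of $\E_2$-algebras, $p\mapsto p(h',\dots,h')$ is a weak equivalence $\E_2(S)\to H'(S)$.

By Lemma~\ref{yoneda} with $S=U$, the point $h'$ extends to a map of presheaves $I\to H'$. Factor it as a trivial cofibration $I\to M$ followed by a fibration $M\to H'$, and put
\[
\P(S)=\M(M^S,M)\times_{\M(M^S,H')}\E_2(S).
\]
In the sequence
\[
\E_2(S)\to\M(M^S,H')\to\M(I^S,H')\to H'(S)
\]
the composite and the last two maps are weak equivalences. So the first is a weak equivalence between fibrant objects. By (H4), $\P(S)\to\M(M^S,M)$ is a weak equivalence. The map from $M$ to the terminal presheaf $I$ is a trivial fibration, so $\M(M^S,M)\to I$ is one too. As $\P(S)$ is fibrant, $\P(S)\to I$ is a trivial fibration.

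Finally, $p(h',\dots,h')$ comes from the contractible object $M(S)$. It is therefore homotopic to the value of $I\to H'$ at $(S)$, which is the image of $h'$ under the stated zigzag.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rect}]
We prove (ii) together with the description in (i). For (i) alone, read $Z$ and all $Z^T$ as the initial object.

We first construct a chain system $F_c$ over $F$ and under $Z^{t(-)}$, with $F_c[\emptyset]=Y$. Put $G(\emptyset)=Z$ and $G(\xi)=F_c(\xi)\amalg_{Z^{t(\xi)}}Z$. We need a functor $F_c[-]$ on $\B_+$ with a natural map $G\to F_c[-]$. The object $G(\xi)$ involves $F_c[-]$ only on shorter chains. So we may define $F_c[\xi]$ inductively by factoring the map
\[
G(\xi)\amalg_{L_\xi G}L_\xi F_c[-]\longrightarrow F[\xi]
\]
as a cofibration followed by a trivial fibration, where $L_\xi$ denotes latching objects. Then $G\to F_c[-]$ is a Reedy cofibration. By (H4) and induction, all $Z^{t(\xi)}\to F_c(\xi)$ and $Z\to F_c[\xi]$ are cofibrations. Thus $F_c$ is a derived algebra with cofibrant values.

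The maps $Z^T\to Z\to Y$ give points of $\D(Z^T,Y)$. Put
\[
\E(S)=\D(Y^S,Y)\times_{\D(Z^S,Y)}I,\qquad
H(\xi)=\D(F_c(\xi),Y)\times_{\D(Z^{t(\xi)},Y)}I.
\]
These are fibrant objects of $V/I$. The operad $\E$ acts on the presheaf $H$ by composition with $\kappa:F_c(\xi)\to\Box_S(F_c(\xi_s))_s$. A neutral face induces a weak equivalence between fibrations over $\D(Z^{t(\xi)},Y)$, and hence a weak equivalence on $H$. Also $H(S)=\E(S)$. So Proposition~\ref{abstract} applies in $V/I$ with $h=\id_Y$. The resulting map $\P\to\E$ is the required action.
\end{proof}

\part{The $(n+1)$-oidal Deligne conjecture}

In this part $n\ge1$ and $\D$ is an $(n+1)$-oidal $V$-category. The letters $\alpha,\beta,\theta$ denote $n$-trees.

\section{Multiplicative $n$-operads}\label{operads}

A \emph{tower} is a sequence $c=(\beta_0\to\dots\to\beta_m)$ with $m\ge0$ and $\beta_m=U$. Its \emph{arity} is the $(n+1)$-tree $T(c)=(\beta_1,\dots,\beta_m)$. The \emph{input} $\theta_b$ at a leaf $b$ of $\beta_j$ is the fiber of $\beta_{j-1}\to\beta_j$ over $b$.

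A \emph{restriction} $c'$ of $c$ is obtained by omitting or repeating trees, keeping both ends. Sending each $\beta_j$ to the first retained tree at or after it gives a map $\rho:T(c)\to T(c')$. Its fiber over a leaf $b$ is $T(c_b)$. Here $c_b$ is the fiber over $b$ of the segment of $c$ which ends at the tree containing $b$ and starts at the predecessor of that tree in $c'$.

\begin{definition}
An \emph{$n$-operad} in $\D$ consists of objects $\A(\theta)$ and maps $\gamma_c:\Box_{T(c)}(\A(\theta_b))_b\to\A(\beta_0)$, such that $\gamma_{(\theta\to U)}=\id$ and
\begin{equation}\label{assoc}
\gamma_c=\gamma_{c'}\circ\Box_{T(c')}(\gamma_{c_b})_b\circ\kappa_\rho
\end{equation}
for all restrictions. The $(n+1)$-oid $v$ defines an $n$-operad with all components $v$. We call $\A$ \emph{multiplicative} if it is equipped with a map $\varepsilon$ from this operad.
\end{definition}

As usual, the structure is generated by a unit $e\to\A(U)$ and by maps $\Box_\beta(\A(\alpha_b))_b\,\Box_0\,\A(\beta)\to\A(\alpha)$ for $\alpha\to\beta$. For $n=1$ this is the notion of \cite{BM12,BM15}; the empty $\beta$ gives the $v$-module structure.

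\begin{example}\label{end}
Categories enriched in $(\D,\Box_0)$ have products $\times_\theta$, cartesian on objects and given by $\Box_\theta$ on homs. An \emph{$n$-oidal $\D$-category} $\K$ has $\D$-functors $\odot_\theta:\times_\theta(\K,\dots,\K)\to\K$ with $\odot_U=\id$, and $\D$-natural comultiplications $\odot_\alpha\to\odot_\beta(\odot_{\alpha_b})_b$ satisfying the axioms of a multicotensor. An \emph{$n$-oid} in $\K$ is an object $N$ with a map of $\Box_0$-monoids $u:v\to\K(N,N)$ and associative multiplications $\mu_\theta:N^\theta\to N$. We require that $\mu_U=\id$ and that the $\mu_\theta$ are natural with respect to $u$.

Put $\mathscr End_N(\theta)=\K(N^\theta,N)$. For $\alpha\to\beta$, the functor $\odot_\beta$ and the comultiplication give a map
\[
\Box_\beta\big(\K(N^{\alpha_b},N)\big)_b\longrightarrow\K(N^\alpha,N^\beta).
\]
Composing these along a tower defines $\gamma_c$. Equation~\eqref{assoc} follows from the functoriality of $\odot_\beta$ and the naturality and coassociativity of the comultiplications. Define $\varepsilon$ as $u$ followed by precomposition with $\mu_\theta$. It is an operad map because $\mu$ is natural and associative and $u$ is a monoid map. So $\mathscr End_N$ is a multiplicative $n$-operad.
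\end{example}

Fix a multiplicative $n$-operad $\A$. A \emph{marking} of a tower $c$ is an injective map $\iota:T\to T(c)$. Its fiber $T_b$ is $U$ if $b$ is \emph{marked}, that is, in the image of $\iota$, and is leafless otherwise. Let $f_b$ be the identity of $\A(\theta_b)$ in the first case, and $\Box_{T_b}\to v\xrightarrow{\varepsilon}\A(\theta_b)$ in the second. Define
\[
m_{c,\iota}=\gamma_c\circ\Box_{T(c)}(f_b)_b\circ\kappa_\iota:\ \Box_T(\A(\theta_{\iota i}))_{i\in|T|}\longrightarrow\A(\beta_0).
\]
For $n=1$, marked towers are levelled trees as in \cite{BM15}, and these are the operations assigned to them there.

\begin{lemma}\label{subst}
Let $c'$ be a restriction of $c$. Let $\iota:T\to T(c)$ and $\iota':S\to T(c')$ be markings, and let $\sigma:T\to S$ satisfy $\iota'\sigma=\rho\iota$. Then
\[
m_{c,\iota}=m_{c',\iota'}\circ\Box_S(m_{c_s,\iota_s})_{s\in|S|}\circ\kappa_\sigma,
\]
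where $(c_s,\iota_s)$ is the fiber of $(c,\iota)$ over $\iota's$.
\end{lemma}

\begin{proof}
By \eqref{assoc} and the naturality and coassociativity of $\kappa$,
\[
m_{c,\iota}=\gamma_{c'}\circ\Box_{T(c')}(m_{c_b,\iota_b})_b\circ\kappa_{\rho\iota},
\]
with $b$ running over all leaves of $T(c')$. Suppose that $b$ is not marked by $\iota'$. Then $T_b$ and $S_b$ are leafless. Since $\varepsilon$ is an operad map and $v$ is an $(n+1)$-oid, $m_{c_b,\iota_b}$ is the composite
\[
\Box_{T_b}\xrightarrow{\kappa_{\sigma_b}}\Box_{S_b}\longrightarrow v\xrightarrow{\ \varepsilon\ }\A(\theta_b).
\]
Substitute this, and use $\Box_{T(c')}(\kappa_{\sigma_b})_b\circ\kappa_{\rho\iota}=\kappa_{\iota'}\circ\kappa_\sigma$.
\end{proof}

Taking $\sigma=\id$ gives the following rule.
\begin{itemize}
\item[$(*)$] Omitting inner trees which are not hit by $\iota$ does not change the operation, provided that every tree hit by $\iota$ keeps its predecessor.
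\end{itemize}
Taking $c=(\theta\to U)$ shows that the tower $\theta\xrightarrow{\id}\theta\to U\to U$, marked at its third tree, acts as the identity.

\subsection{The Hochschild object}
We recall Joyal's category $\Theta_n$ from \cite{Be02,Be07}; $\Theta_1=\Delta$. Its objects are the $n$-trees. Every map factors uniquely as an \emph{active} map followed by an \emph{inert} one. Active maps $\beta\to\alpha$ correspond to tree maps $\alpha\to\beta$. Inert maps are monic and are the inclusions of \emph{subdiagrams}. A subdiagram of $(\theta^1,\dots,\theta^m)$ consists of integers $0\le p\le q\le m$ and subdiagrams of the $\theta^j$ with $p<j\le q$.

The leaves of $\beta$ are the inert maps $U\to\beta$. For a tree map $\alpha\to\beta$ and a leaf $b$, the inert part of $U\to\beta\to\alpha$ exhibits $\alpha_b$ as a subdiagram of $\alpha$. For this subdiagram, $p$ counts the branches of $\alpha$ sent to the left of the branch of $b$, and $m-q$ counts those sent to its right.

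Define a functor $\theta\mapsto\theta^+$ on $\Omega_n$ recursively by
\[
\theta^+=\big(U,(\theta^1)^+,\dots,(\theta^m)^+,U\big),
\]
starting from the identity on $\Omega_0$. The fiber of $\theta^+\to U^+$ over the middle leaf $o$ is $\theta$. Every map out of $\theta$ in $\Theta_n$ extends uniquely to an active map out of $\theta^+$. Thus $\Theta_n(\theta,\theta')=\Omega_n(\theta',\theta^+)$.

Let $\Tw$ be the following category of pointed twisted arrows; compare \cite{Bu}. An object is a tree map $\alpha\to\beta$ with a leaf $b$ of $\beta$. A morphism $u:(\alpha\to\beta,b)\to(\alpha'\to\beta',b')$ is a factorization $\alpha'\to\alpha\to\beta\to\beta'$ sending $b$ to $b'$. The active map $\alpha\to\alpha'$ restricts to a map $\alpha_b\to\alpha'_b\subset\alpha'_{b'}$. This defines a functor
\[
\pi:\Tw\to\Theta_n,\qquad\pi(\alpha\to\beta,b)=\alpha_b.
\]
Let $X(u)$ be the operation of the tower $\alpha'_{b'}\to\alpha_{b'}\to\beta_{b'}\to U$ marked at $b$.

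\begin{lemma}
There is a unique functor $\hA:\Theta_n\to\D$ with $\hA(\theta)=\A(\theta)$ and $\hA(\pi u)=X(u)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{subst} and the remarks after it, $X$ is a functor. To see that $X(u)$ depends only on $\pi u$, pass to fibers over $b'$ and assume $\beta'=U$. Factor $u$ as
\[
(\alpha\to\beta,b)\to(\alpha'\to\beta,b)\to(\alpha'\to U^+,o)\to(\alpha'\to U).
\]
Here $\beta\to U^+$ corresponds to $b\in\Theta_n(U,\beta)$, and its fiber over $o$ is $U$. The value of $X$ on the first arrow depends only on the active part of $\pi u$. Its value on the second is the identity. The third arrow is determined by the inert part of $\pi u$.

Finally, let $\theta\to\theta'\to\theta''$ in $\Theta_n$ be given by tree maps $f:\theta'\to\theta^+$ and $g:\theta''\to\theta'^+$. Then $f^+$ and $g$ define composable lifts
\[
(\theta^{++}\to U^{++},o)\to(\theta'^+\to U^+,o)\to(\theta''\to U).
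\]
So $X$ descends to a functor on $\Theta_n$.
\end{proof}

\begin{definition}
Let $\D$ be complete. The \emph{center} of $\A$ is $Z(\A)=\lim\hA$. If $\D$ is a model category and the $\A(\theta)$ are fibrant, the \emph{homotopy center} is $\CH(\A)=\holim\hA$. For an $n$-oid $N$ we take $\A=\mathscr End_N$.
\end{definition}

For $n=1$, $\hA$ is the cosimplicial object of \cite{BM12,BM15}.

\section{Strings}\label{strings}

We begin with two contractibility lemmas. In both, morphisms are the maps commuting with all the data.

\begin{lemma}\label{line}
Let $\Gamma$ be a finite poset with disjoint subsets $\Gamma_1,\dots,\Gamma_k$, upward closed except possibly for $\Gamma_1$. Consider the category of finite ordinals with an order-preserving map $g$ from $\Gamma$ such that $g(x)<g(y)$ whenever $x\in\Gamma_i$, $y\in\Gamma_j$ and $i<j$. It is contractible.
\end{lemma}

\begin{proof}
If $k\le1$, the point is terminal. Otherwise we may assume that $\Gamma_k\ne\emptyset$. Let $Q$ be the endofunctor collapsing all elements $\ge\min g(\Gamma_k)$ to a point. Let $R$ be the endofunctor which adds a new top element and redefines $g$ on $\Gamma_k$ to have this value. There are natural maps $\id\to Q\leftarrow RQ$, the second merging the two top elements. The functor $R$ factors through the category belonging to $\Gamma\setminus\Gamma_k$, which is contractible by induction on $k$.
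\end{proof}

\begin{lemma}\label{cospan}
Fix a finite family of $n$-trees $\alpha$. The following categories are contractible.
\begin{itemize}
\item[(a)] Given maps from all $\alpha$ and from an $n$-tree $\tau$ to an $n$-tree $\omega$: the category of trees $\beta$ over $\omega$ with maps $\alpha\to\beta$ and an injective map $\tau\to\beta$, all over $\omega$.
\item[(b)] Given subdiagrams $K_\alpha\subset\alpha$: the category of trees $\beta$ with a leaf $b$ and maps $\alpha\to\beta$ such that $\alpha_b\subset K_\alpha$ for all $\alpha$.
\end{itemize}
\end{lemma}

\begin{proof}
Use induction on $n$, the case $n=0$ being trivial. Send $\beta$ to its ordinal of branches with the induced data. This is a Grothendieck fibration: the pullback of $\beta$ along a map of ordinals $f$ has branches $\beta^{f(j)}$.

Each fiber is a product, over the branches of $\beta$, of categories of $(n-1)$-trees. A branch hit by $\tau$, or containing $b$, contributes a category of type (a), respectively (b). Any other branch contributes a category with a terminal object. So the fibers are contractible.

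In case (a) the base is a product, over the branches of $\omega$, of categories as in Lemma~\ref{line}. For one branch of $\omega$, the poset $\Gamma$ is the disjoint union of the ordinals of branches of the trees $\alpha$ lying over it and of isolated points $\Gamma_1,\dots,\Gamma_k$, one for each branch of $\tau$ over it.

In case (b) the base is also as in Lemma~\ref{line}. Now $\Gamma$ is the disjoint union of the ordinals of branches of the trees $\alpha$ and of an isolated point $\Gamma_2$. The sets $\Gamma_1$ and $\Gamma_3$ consist of the branches to the left and to the right of the $K_\alpha$. We conclude by (H1).
\end{proof}

\begin{proposition}\label{pi}
The functor $\pi:\Tw\to\Theta_n$ is aspherical.
\end{proposition}

\begin{proof}
We show that ${\tt C}=\pi/\theta$ is contractible, by induction on the number of vertices of $\theta$. The \emph{support} of an object $f:\alpha_b\to\theta$ is the inert part of $f$. It defines a functor to the poset of subdiagrams of $\theta$. The objects with support contained in $K$ form $\pi/K$.

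Let ${\tt R}$ be the contractible slice category $\Tw/(\theta\to U)$. Its objects are tree maps $\theta\to\alpha\to\beta$ with a leaf $b$ of $\beta$. The functor $\pi$ induces ${\tt R}\to{\tt C}$, and such an object has support $\theta_b$. The natural map $(\alpha\to\beta,b)\to(\theta\to\beta,b)$ retracts the objects of ${\tt R}$ with support in $K$ onto a category of Lemma~\ref{cospan}(b). So they form a contractible category.

Let ${\tt R}_<$ and ${\tt C}_<$ be the full subcategories of objects with proper support. By the above and by induction, both map aspherically to the poset of proper subdiagrams. Hence ${\tt R}_<\to{\tt C}_<$ is a weak equivalence.

An object of ${\tt C}$ with full support is given by a tree map $\theta\to\alpha_b$, so it has exactly one lift to ${\tt R}$. A simplex of the nerve $N{\tt C}$ outside $N{\tt C}_<$ ends at such an object, and therefore also lifts uniquely. Thus
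\[
N{\tt C}=N{\tt C}_<\amalg_{N{\tt R}_<}N{\tt R},
\]
and $N{\tt R}\to N{\tt C}$ is a weak equivalence.
\end{proof}

From now on $\B$ consists of chains of $(n+1)$-trees. Let $\xi\in\B_+$. The branches of the trees of $\xi U$ are its \emph{nodes}. A node $\lambda$ is an $n$-tree $T^\lambda$. Unless it is the branch of the final $U$, the \emph{root}, it maps to a node of the next tree, its \emph{parent}. So the nodes form a planar rooted tree. Encode this tree by a word of brackets: the word of $\lambda$ is $\langle_\lambda$, followed by the words of its children in order, followed by $\rangle_\lambda$.

\begin{definition}
A \emph{$\xi$-string} is a sequence $\beta_0\to\dots\to\beta_q$ in $\Omega_n$, divided into consecutive nonempty blocks, one for each bracket. Each tree $\beta$ in the block $\rangle_\lambda$ carries an injective map $T^\lambda\to\beta$. These maps must commute with the maps of the sequence and with the maps from nodes to their parents. With blockwise inclusions of subsequences as morphisms, $\xi$-strings form a direct category $\St[\xi]$.
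\end{definition}

The root marks a leaf $b$ of $\beta_q$. There are three kinds of functors.
\begin{itemize}
\item[(i)] The functor $\out:\St[\xi]\to\Tw$ sends a string to $(\beta_0\to\beta_q,b)$.
\item[(ii)] For a face $\xi'\subset\xi$, forgetting blocks gives $\St[\xi]\to\St[\xi']$, written $s\mapsto s|\xi'$. It commutes with $\out$.
\item[(iii)] For a leaf $i$ of $t(\xi)$ in the branch $\lambda$, the functor $\cut_i:\St[\xi]\to\St[\xi_i^-]$ keeps the blocks from $\langle_\lambda$ to $\rangle_\lambda$. It restricts the maps $T^\mu\to\beta$ to the fibers of the $T^\mu$ over $i$.
\end{itemize}
The functors (ii) and (iii) only forget data, so they are compatible with iterated faces and fibers.

\begin{proposition}\label{aspherical}
The functors $\out$ and $\pi\,\out:\St[\xi]\to\Theta_n$ are aspherical.
\end{proposition}

\begin{proof}
By Proposition~\ref{pi} it suffices to treat $\out$. The category $\out/(\alpha\to\beta,b)$ consists of strings placed between the fixed trees $\alpha$ and $\beta$, with the root marking sent to $b$. We forget the blocks one at a time. At each stage take the last remaining node $\lambda$ in depth-first order, and forget first $\rangle_\lambda$ and then $\langle_\lambda$.

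Each step is a Grothendieck fibration, whose cartesian arrows keep the forgotten block whole. Each fiber is the category of nonempty chains in the category ${\tt C}$ of single trees that can be inserted in place of the block. It has the homotopy type of ${\tt C}$.

By the choice of $\lambda$, this node has no remaining children, and $\rangle_\lambda$ is directly followed by the closing block of its parent, or by $\beta$ if $\lambda$ is the root. So for $\rangle_\lambda$ the category ${\tt C}$ is that of Lemma~\ref{cospan}(a), with $\tau=T^\lambda$ and $\omega$ the next tree. For $\langle_\lambda$ it is the category of factorizations of a fixed map, which has an initial object. All fibers are thus contractible, and (H1) applies.
\end{proof}

Write $\A(s)=\hA(\pi\,\out\,s)$. Let $s\in\St[T]$, where $T$ is regarded as a chain with one tree. \emph{Select} the first tree of each opening block and the last tree of each closing block. The fibers of the selected trees over the root marking $b$ form a tower marked by $T$. Its operation is a map
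\[
m_s:\Box_T\big(\A(\cut_is)\big)_{i\in|T|}\longrightarrow\A(s).
\]
For $s\in\St[\xi]$ we put $m_s=m_{s|t(\xi)}$.

\begin{lemma}\label{ops}
\begin{itemize}
\item[(i)] The maps $m_s$ are natural in $s$.
\item[(ii)] For $s\in\St[T\xrightarrow{\sigma}S]$ we have $m_{s|T}=m_{s|S}\circ\Box_S(m_{\cut_js})_{j\in|S|}\circ\kappa_\sigma$.
\item[(iii)] For $T=U$, the map $m_s$ is induced by the natural morphism $\out(\cut\,s)\to\out(s)$ of $\Tw$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) For $s'\subset s$, form the tower $c$ of the trees selected by either string, repeating those selected twice. Take fibers over the root marking of $s$, and mark $c$ as in $s'$. Apply Lemma~\ref{subst} to the restriction selected by $s$, with $\sigma=\id$. It shows that the operation of $c$ is $m_s$ preceded by the maps $\A(\cut_is')\to\A(\cut_is)$. Next apply it to the restriction consisting of the end trees of $s$ and $s'$, with $\sigma:T\to U$. Together with $(*)$, it shows that the same operation is $m_{s'}$ followed by $\A(s')\to\A(s)$.

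(ii) Form the tower of the trees selected by $s|T$ or $s|S$, marked by $T$. By $(*)$ its operation is $m_{s|T}$. Lemma~\ref{subst}, applied to the restriction selected by $s|S$, gives the right-hand side.

(iii) This is the definition of $\hA$.
\end{proof}

\section{The $(n+1)$-oidal Deligne conjecture}

By Proposition~\ref{aspherical}, $Z(\A)$ is the limit of $\A(s)$ over each $\St[\xi]$. By Lemma~\ref{ops}(i), the $m_s$ therefore induce maps $Z(\A)^T\to Z(\A)$. By parts (ii) and (iii), these make $Z(\A)$ an $(n+1)$-oid. For $n=1$ it is the duoid of \cite{BM15}. To derive this construction we need coherent weights.

For diagrams $W_\xi:\St[\xi]\to V/I$, $\xi\in\B_+$, put
\[
G_\emptyset=I,\qquad G_\xi(s)=\bigotimes_{i\in|t(\xi)|}W_{\xi_i^-}(\cut_is).
\]
Face maps $W_\xi(s)\to W_{\xi'}(s|\xi')$ and maps $W_\xi\to G_\xi$ determine face maps for $G$, dually to \eqref{face}. If $\xi'$ contains the last tree, we use the face maps of $W$. Otherwise we use, in each factor, $W_{\xi_i^-}\to W_{\xi'_i}\to G_{\xi'_i}$.

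\begin{lemma}\label{weights}
There are projectively cofibrant diagrams $W_\xi$ with functorial face maps and with maps $W_\xi\to G_\xi$ commuting with faces. Each $W_\xi(s)\to I$ is a weak equivalence and has a section.
\end{lemma}

\begin{proof}
The diagram $G_\xi$ involves only shorter chains. Inductively, choose a cofibrant $W_\xi$ with an objectwise trivial fibration
\[
W_\xi\longrightarrow G_\xi\times_{M_\xi G}M_\xi W.
\]
Here $M_\xi$ is the limit over the proper faces of $\xi$, and all diagrams are pulled back to $\St[\xi]$. By (H4), each $W_\xi(s)\to G_\xi(s)$ is a trivial fibration. By induction $G_\xi(s)$ is a tensor product of cofibrant objects whose maps to $I$ are weak equivalences with sections. The claim follows.
\end{proof}

\begin{theorem}\label{main}
Let $\D$ be an $(n+1)$-oidal model $V$-category and $\A$ a multiplicative $n$-operad in $\D$ with fibrant components. Let $Y$ be any fibrant and cofibrant model of $\CH(\A)$.
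\begin{itemize}
\item[(i)] A contractible $(n+1)$-operad $\P$ acts on $Y$. In the homotopy category, every point of $\P(T)$ acts by the map induced on homotopy limits by the $m_s$, $s\in\St[T]$.
\item[(ii)] Let $Z\to Z(\A)$ be a map of $(n+1)$-oids with $Z$ cofibrant in $\D$. Let $Z\to Y$ be a cofibration representing $Z\to Z(\A)\to\CH(\A)$ in the homotopy category of objects under $Z$. Then the action can be chosen so that $Z\to Y$ is a map of $\P$-algebras.
\end{itemize}
\end{theorem}

\begin{proof}
Let $F[\xi]$ be the $W_\xi$-weighted limit of $s\mapsto\A(s)$. It comes with a universal natural map $W_\xi(s)\to\D(F[\xi],\A(s))$. The face maps of $W$ make $F[-]$ a functor on $\B_+$. Define $m_\xi:F(\xi)\to F[\xi]$ by the composite
\[
W_\xi(s)\to G_\xi(s)\to\bigotimes_i\D\big(F[\xi_i^-],\A(\cut_is)\big)\longrightarrow\D\big(F(\xi),\A(s)\big),
\]
whose last arrow applies $\Box_{t(\xi)}$ and composes with $m_s$. It is natural in $s$ by Lemma~\ref{ops}(i).

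The maps $m_\xi$ commute with faces containing the last tree by construction. For any other face $\xi'$, the face map of $G$ mirrors \eqref{face}, and the required equality is Lemma~\ref{ops}(ii) for $t(\xi')\to t(\xi)$. So $F$ is a chain system.

By (H3) and Proposition~\ref{aspherical}, restriction identifies each $F[\xi]$ with $\CH(\A)$ in the homotopy category. The face maps of $F[-]$ respect these identifications. So does $m_\xi$ when $\xi$ ends at $U$, by Lemma~\ref{ops}(iii) and (H2). Hence $F$ is a derived algebra.

The maps $W_\xi\to I$ give a map of chain systems $Z(\A)^{t(-)}\to F$. Since $F(U)$ is fibrant and $Y$ is cofibrant, there is a weak equivalence $Y\to F(U)$. In case (ii) it can be chosen under $Z$. Now apply Theorem~\ref{rect}.
\end{proof}

For spaces, chain complexes and categories the action is natural and the cofibrancy conditions disappear.

\begin{theorem}\label{natural}
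Suppose that $V$ is cofibrantly generated and that every split epimorphism onto $I$ is a fibration. Let $\delta:\Theta_n\to V$ be projectively cofibrant, with an objectwise trivial fibration $\delta\to I$. Then there is a contractible $(n+1)$-operad $\P$ acting on $\Tot_\delta\hA$ for every multiplicative $n$-operad $\A$ in every complete $(n+1)$-oidal $V$-category. The action is natural in $\A$, and $Z(\A)\to\Tot_\delta\hA$ is a map of $\P$-algebras.
\end{theorem}

The assumptions hold for compactly generated spaces, for chain complexes over a commutative ring, and for small categories with equivalences as weak equivalences.

\begin{proof}
Let $\mathcal N$ be the colored $(n+1)$-operad in sets, with the $n$-trees as colors, generated by the arrows of $\Theta_n$ and the symbols $m_s$, modulo the identities valid in every $\A$. Let ${\tt U}$ be its category of unary operations. Convolution with $\mathcal N$ \cite[Section~4]{BM15},
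\[
E_T(X_i)_i(\theta)=\int^{(\theta_i)}\mathcal N\big(T;(\theta_i);\theta\big)\cdot\bigotimes_{i\in|T|}X_i(\theta_i),
\]
is a multicotensor on the opposite of $(V/I)^{\tt U}$. Each $E_T$ preserves weak equivalences between projectively cofibrant diagrams.

Let $F[\xi]$ be the left Kan extension of $W_\xi$ along $\St[\xi]\to\Theta_n\to{\tt U}$. The face maps of $W$, the maps $W_\xi\to G_\xi$ and the elements $m_s$ define a chain system in the opposite category, by Lemma~\ref{ops}. Lifting $W_\emptyset\to I$ to the pullback of $\delta$ gives a map from $F[\emptyset]$ to the Kan extension $\delta_!$ of $\delta$. We may therefore replace $F[\emptyset]$ by $\delta_!$.

By Proposition~\ref{aspherical}, the Kan extension of $W_\xi$ to $\Theta_n$ is cofibrant and maps to $I$ by a weak equivalence. Faces between chains ending at $U$ act by Kan extensions of maps over $I$ between these diagrams and $\delta$; here we use Lemma~\ref{ops}(iii). So they, and then all neutral faces, act by weak equivalences. Each $F(\xi)(\theta)\to I$ has a section, by Lemma~\ref{weights} and because the categories $\pi\,\out/\theta$ are nonempty. So it is a fibration.

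Proposition~\ref{abstract} now applies in $V/I$ to
\[
\E(S)=\mathrm{Hom}\big(\delta_!,E_S(\delta_!,\dots,\delta_!)\big),\qquad H(\xi)=\mathrm{Hom}\big(\delta_!,F(\xi)\big),
\]
with $h=\id$. It gives a map $\P\to\E$ with $\P$ contractible.

The operad $\E$ acts naturally on $Y=\Tot_\delta\hA$ by condensation \cite{BB,BM15}. Indeed, the universal maps $\delta(\theta)\to\D(Y,\A(\theta))$ induce maps $E_S(\delta_!,\dots,\delta_!)(\theta)\to\D(Y^S,\A(\theta))$, and hence $\E(S)\to\D(Y^S,Y)$. Every operation of $\mathcal N$ restricts on $Z(\A)$ to its $(n+1)$-oid multiplication, and $\E$ consists of maps over $I$. So $Z(\A)\to Y$ is a map of algebras.
\end{proof}

Taking $\A=\mathscr End_N$ in Example~\ref{end}, we obtain the conjecture.

\begin{corollary}[The $(n+1)$-oidal Deligne conjecture]
Let $\D$ be an $(n+1)$-oidal model $V$-category. Let $N$ be an $n$-oid in an $n$-oidal $\D$-category $\K$, with all $\K(N^\theta,N)$ fibrant. Then a contractible $(n+1)$-operad acts on the homotopy center of $N$. The action lifts the $(n+1)$-oid structure of the center, in the sense of Theorem~\ref{main}(ii) or, when it applies, of Theorem~\ref{natural}.
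\end{corollary}

The case $n=1$ answers the question at the end of \cite{BM15}. We express the fibrancy of the monoid as Reedy fibrancy of its cosimplicial object, which is what makes the totalization a homotopy limit.

\begin{corollary}\label{duoidal}
Let $\delta$ be any standard system of simplices in $V$. Let $\A$ be a multiplicative $1$-operad in a duoidal model $V$-category $\D$, with $\hA$ Reedy fibrant. Then a contractible $2$-operad acts on any fibrant and cofibrant replacement of $\CH_\delta(\A)=\Tot_\delta\hA$.

Suppose moreover that $V$ is the category of simplicial sets, that $\delta$ consists of the standard simplices, and that in $\D$ all objects are cofibrant and all monomorphisms are cofibrations. Then a contractible $2$-operad acts on $\CH_\delta(\A)$ itself and lifts the duoid structure of $Z(\A)$.
\end{corollary}

\begin{proof}
By (H3), $\CH_\delta(\A)$ is a fibrant model of $\CH(\A)$. In the second case $\delta\to I$ is an epimorphism, so $Z(\A)\to\CH_\delta(\A)$ is a monomorphism. Apply Theorem~\ref{main}.
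\end{proof}

This covers, for instance, every simplicial monoid which is a Kan complex. Fibrancy cannot be omitted.

\begin{proposition}\label{counter}
There is a multiplicative $1$-operad $\A$ in simplicial sets such that no contractible $2$-operad acts on $\CH_\delta(\A)$, where $\delta$ consists of the standard simplices.
\end{proposition}

\begin{proof}
Put $S^k=\Delta[k]/\partial\Delta[k]$, and let $X$ be a wedge of seven copies of $S^3$. The cosimplicial object $\A(m)=\mathrm{Map}_*(S^2_m,X)$ underlies a multiplicative operad \cite{Si,BB}. Its totalization is the underived mapping space $Y=\mathrm{Map}_*(S^2,X)$.

The space $Y$ has one vertex. An edge is an arbitrary triple $(a,b,c)$ of $3$-simplices of $X$, the images of the three tetrahedra of $\Delta[2]\times\Delta[1]$. Let $w$ be the normalized $\mathbb Z^7$-valued $3$-cocycle on $X$ sending the seven spheres to the standard basis. Evaluating $w$ on the prism gives a normalized $1$-cocycle
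\[
d(a,b,c)=w(a)-w(b)+w(c)
\]
on $Y$. It takes every basis vector as a value, and all its values have $\ell^1$-norm at most $3$.

Define $f:|Y|\to\mathbb R^7/\mathbb Z^7$ on a simplex by $(t_0,\dots,t_m)\mapsto\sum_i t_i\,d(0i)$. Every point of the image has a lift of norm at most $3$. Every lift of $(\frac12,\dots,\frac12)$ has norm at least $\frac72$. So $f$ is not surjective.

Suppose that a contractible $2$-operad $\P$ acts on $Y$. Take a binary operation for the tree with one branch and two leaves, and a nullary operation for the tree $L$. Since $\P(U)$ is connected, they make $|Y|$ an $H$-space. Multiply seven loops on which $d$ takes the basis values. This gives a map from the $7$-torus to $|Y|$ whose composite with $f$ is the identity on $H_1$. The composite has degree one, so it is surjective, a contradiction.
\end{proof}

We have not proved that the full action in Theorem~\ref{main} is independent of the choices up to homotopy; part (i) identifies only the individual operations. We also leave open the comparison of the operad in Theorem~\ref{natural} with the condensation of Shoikhet's operad.

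\end{document}
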